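# Spiked tensor estimation at every rank

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the Bayesian estimation of a symmetric tensor of order $p$ and dimension $N$, equal to a sum of $r$ rank-one terms with i.i.d. entries and observed in Gaussian noise. For $p\ge3$ we prove a one-parameter formula for the mutual information. It holds uniformly in the rank, for every centered prior of finite variance, and it reduces to the rank-one formula exactly when $r=o(N^{p-1})$. For $r$ proportional to $N^{p-1}$ it gives the minimum mean-squared error (MMSE) and the information-theoretic threshold of overcomplete tensor decomposition. For matrices we prove the conjecture that the rank-one formula holds for all $r=o(N)$, and we show that our formula does not extend to $r$ proportional to $N$.

A symmetric tensor of order $p$ has about $N^p/p!$ entries, so it can carry information on as many as $N^{p-1}$ rank-one components, up to a constant. The exact Bayesian theory of the spiked tensor model [1, 2] has so far been confined to a fixed number of components. Here we compute the mutual information and the MMSE over the whole range of ranks.

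## 1. The spiked tensor model of growing rank

Fix $p\ge2$ and $\Delta>0$. Let $X\in\mathbb R^{N\times r}$ have columns $x_1,\dots,x_r$ and i.i.d. entries with law $P_X$. We assume only that $P_X$ has mean $0$ and variance $1$. Any other variance can be absorbed in $\Delta$. For each set $\mathbf i\subset[N]$ of size $p$ one observes

$$Y_{\mathbf i}=T_{\mathbf i}+\sqrt\Delta\,Z_{\mathbf i},\qquad T_{\mathbf i}=c_N\sum_{k=1}^r\prod_{i\in\mathbf i}X_{ik},\qquad c_N=\sqrt{\frac{(p-1)!}{N^{p-1}}},\tag{1}$$

where the $Z_{\mathbf i}$ are independent standard Gaussians. This is the normalization of [1]. For bounded priors, also observing the entries with repeated indices adds only $O(r)$ to the mutual information, which will be negligible.

The rank $r$ may depend on $N$ in any way. The relevant parameter is the *load*

$$\alpha_N=rc_N^2=\frac{r\,(p-1)!}{N^{p-1}} .$$

It is the variance of an entry of $T$. The ratio of unknowns to observations is asymptotically $p\alpha_N$.

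## 2. Related work and summary of results

For $r=1$, the limit of the mutual information was established by Lesieur, Miolane, Lelarge, Krzakala and Zdeborová [1], extending the matrix proof of [3]. Another proof is in [4]. The paper [1] also predicted a formula for fixed $r$, which was proved for even $p$ in [5]. Chen, Mourrat and Xia [6] then obtained a variational formula for every fixed $r$ and $p$.

For growing rank, the exact formulas known to us concern matrices. Reeves [7] obtained a variational formula over $r\times r$ matrices for $r$ up to about $N^{1/20}$. Pourkamali, Barbier and Macris [8] conjectured that the rank-one formula holds for all $r=o(N)$. Barbier, Ko and Rahman [9] proved this for $r=o(\sqrt{\log N})$ and bounded centered priors. They need further hypotheses, among them that there is at most one phase transition. The closest result for tensors is that of Morsi and Rahman [10], who obtain the reduction to rank one for fixed $r$ and even $p$ under similar hypotheses.

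Tensors of high rank have been studied by the replica method when a vanishing fraction of the entries is observed [11]. Algorithms for noiseless decomposition at ranks below $N^{p-1}$ are given in [12]. Matrices with $r$ proportional to $N$ are discussed in [13].

Several of our ideas come from earlier work. Treating the other components as Gaussian interference is familiar from random linear estimation [14–16] and from heuristic work on matrix factorization [17]. Our key identity (8) is an analogue of the relation between measurement error and signal error in [15, 16]. We conclude from it by Mourrat's Hamilton–Jacobi method [6, 18], and we work at points of differentiability as in [19]. The cavity method also underlies the proofs in [1, 3]. Our decoupling step uses Talagrand's inequality [20] with the sequential coupling of Marton [21].

**Summary of results.**

- **(A)** For $p\ge3$, a formula for the mutual information that is valid uniformly in $r\ge1$ (Theorem 1).
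- **(B)** For all $p\ge2$, the rank-one formula for every $r=o(N^{p-1})$. This range is optimal. The case $p=2$ settles the conjecture of [8, 9].
- **(C)** The MMSE (Theorem 2) and the information-theoretic threshold at every load (Section 5). For a Gaussian prior, the critical rank is $N^{p-1}/p!$.
- **(D)** A proof that the formula fails for $p=2$ at every positive load (Section 5.3). We do not determine the limit in that case.

## 3. Theoretical analysis

Let $\mathsf i(\gamma)=I(x;\sqrt\gamma\,x+z)$, with $x\sim P_X$ and $z$ standard Gaussian. Let $\mathsf e(\gamma)=2\mathsf i'(\gamma)\in(0,1]$ be the MMSE of this scalar channel. Write $\lambda=1/\Delta$. For $q\in[0,1]$ and $\alpha,h\ge0$, define

$$\begin{aligned}\gamma(q)&=\frac{\lambda q^{p-1}}{1+\alpha\lambda(1-q^p)},\\ \Psi(q;\lambda,h)&=\mathsf i\big(h+\gamma(q)\big)-\frac{1-q}2\,\gamma(q)+\frac1{2p\alpha}\log\big(1+\alpha\lambda(1-q^p)\big).\end{aligned}\tag{2}$$

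At $\alpha=0$ the last term means $\lambda(1-q^p)/(2p)$. Our formula for the mutual information per unknown is

$$\mathcal I(\alpha,\Delta)=\min_{q\in[0,1]}\Psi(q;1/\Delta,0).\tag{3}$$

It is continuous in $\alpha$. Theorem 1 of [1] states that $I(X;Y)/N\to\mathcal I(0,\Delta)$ when $r=1$.

For $\lambda>0$ we have $\partial_q\Psi=\frac12\gamma'(q)\,[\,q-1+\mathsf e(h+\gamma(q))\,]$, and $\gamma'>0$ on $(0,1]$. Hence every minimizer, even at an endpoint, satisfies

$$1-q=\mathsf e\big(h+\gamma(q)\big).\tag{4}$$

At $h=0$ this is the rank-one state evolution equation of [1], with $\Delta$ replaced by $\Delta+\alpha(1-q^p)$. Each component thus sees the unexplained part of the others as extra Gaussian noise.

Put $\mathsf j(q)=\sup_{\gamma\ge0}\{\mathsf i(\gamma)-(1-q)\gamma/2\}\ge0$. By (4), at a minimizer of (3) this supremum is attained at $\gamma(q)$. Therefore

$$\mathcal I(\alpha,\Delta)=\min_{q\in[0,1]}\Big\{\mathsf j(q)+\frac1{2p\alpha}\log\Big(1+\frac{\alpha(1-q^p)}\Delta\Big)\Big\},\tag{5}$$

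with the same minimizers. These satisfy $q<1$, so $\mathcal I(\alpha,\Delta)<\mathcal I(0,\Delta)$ for every $\alpha>0$.

## 4. Rigorous results

**Theorem 1 (Mutual information).** *Let $P_X$ have mean $0$ and variance $1$, and let $\Delta>0$.*

*(i) If $p\ge3$, then*
$$\sup_{r\ge1}\Big|\frac1{Nr}I(X;Y)-\mathcal I(\alpha_N,\Delta)\Big|\xrightarrow[N\to\infty]{}0 .$$

*(ii) If $p=2$ and $r=o(N)$, then $\frac1{Nr}I(X;Y)\to\mathcal I(0,\Delta)$.*

Write $\operatorname{mmse}(U\mid\mathcal F)=\mathbb E|U-\mathbb E[U\mid\mathcal F]|^2$.

**Theorem 2 (MMSE).** *Let $\alpha_N\to\alpha<\infty$, with $\alpha=0$ if $p=2$. For all but countably many $\Delta$, the minimizer $q_*$ in (3) is unique and*
$$\frac p{Nr}\operatorname{mmse}(T\mid Y)\longrightarrow\frac{\Delta(1-q_*^p)}{\Delta+\alpha(1-q_*^p)} .$$
*If moreover $\alpha>0$ and $z$ is an independent standard Gaussian matrix, then the upper and lower limits in $N$ of $\frac1{Nr}\operatorname{mmse}(X\mid Y,\sqrt hX+z)$ both tend to $1-q_*$ as $h\downarrow0$.*

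The vanishing side information in the last statement breaks the symmetry between the columns of $X$.

The proof rests on a differential equation for the limiting mutual information (Proposition 1). To derive it we add one row to $X$. The new entries of $Y$ form a linear model whose design matrix is only partly known. We show that the unknown part of the design acts as Gaussian noise (Section 4.6). We then show that the known part behaves as if its columns were independent (Section 4.7). Both steps use a transport argument, which makes the system independent of a given variable at small cost (Sections 4.4 and 4.5).

**Notation.** We write $|\cdot|$ for the Euclidean norm of a vector or matrix, $\|\cdot\|$ for the operator norm, and $\|U\|_2^2=\mathbb E|U|^2$. Differential entropy is $\mathsf h$. Constants $C$ do not depend on $N$. The symbol $N^{-\infty}$ denotes a quantity smaller than every power of $N$, and "w.o.p." means with probability $1-N^{-\infty}$.

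A *replica* of $X$ given $\mathcal G$ is a sample $X'$ from the law of $X$ given $\mathcal G$, conditionally independent of everything else. The pair $(X',\mathcal G)$ has the law of $(X,\mathcal G)$.

### 4.1 Gaussian channels

We use two standard facts. Here $Z$ is a standard Gaussian vector independent of the other variables.

- **(G1)** The derivative of $I(U;\sqrt\gamma\,U+Z\mid\mathcal F)$ in $\gamma$ is $\frac12\operatorname{mmse}(U\mid\mathcal F,\sqrt\gamma\,U+Z)$ [22]. If blocks of $U$ have separate signal-to-noise ratios, the mutual information is jointly concave in them [23].
- **(G2)** Any law $\nu$ on $\mathbb R^m$ can be coupled with $\mathcal N(0,\mathrm{Id})$ at mean squared distance at most $2\,\mathrm{KL}(\nu\,\|\,\mathcal N(0,\mathrm{Id}))$ [20].

**Lemma 1.** *Let $U,V$ be bounded random vectors in $\mathbb R^m$. Put $U_t=U+tV$ and $H(t,s)=\mathsf h(U_t+\sqrt sZ\mid\mathcal F)$. Let a hat denote expectation given $(\mathcal F,U_t+\sqrt sZ)$, and let $\Sigma$ be the conditional covariance of $Z$. Then*

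$$\begin{aligned}s\,\partial_tH&=\mathbb E\langle V,U_t-\hat U_t\rangle,\\ s\,\partial_t^2H&=\mathbb E\,V^\top(\mathrm{Id}-\Sigma)V-\mathbb E\big[\widehat{\langle V,Z\rangle}^{\,2}\big],\\ 2s\,\partial_sH&=\mathbb E\operatorname{tr}(\mathrm{Id}-\Sigma)=\mathbb E|\hat Z|^2=m-s^{-1}\mathbb E|U_t-\hat U_t|^2,\\ 2s^2\partial_s^2H&=-\mathbb E|\mathrm{Id}-\Sigma|^2 .\end{aligned}\tag{6}$$

*Moreover, for all square-integrable $U$ and $V$,*

$$|H(1,s)-H(0,s)|\le s^{-1}\|V\|_2\max(\|U_0\|_2,\|U_1\|_2).\tag{7}$$

*Proof.* The conditional density $\varrho$ of the observation satisfies
$$\nabla\log\varrho=-\frac{\hat Z}{\sqrt s},\qquad\nabla^2\log\varrho=-\frac{\mathrm{Id}-\Sigma}s,\qquad\partial_t\log\varrho=\frac{\widehat{\langle V,Z\rangle}}{\sqrt s}.$$
Differentiating $-\int\varrho\log\varrho$ in $t$ gives the first two formulas. The last two are de Bruijn's identity and its derivative. The first formula gives (7) for bounded vectors. The general case follows by truncation, since the mutual information of a Gaussian channel is continuous under $L^2$ convergence of the input [24]. ∎

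Since $0\le\partial_sH\le m/(2s)$, the last formula in (6) shows that the integral of $\mathbb E|\mathrm{Id}-\Sigma|^2$ over a compact interval of values $s>0$ is $O(m)$.

### 4.2 Reduction to a differential equation

We add side information on $X$ and set

$$y=(\sqrt\lambda\,T+Z,\ \sqrt h\,X+z),\qquad f_N(\lambda,h)=\frac1{Nr}I(X;y).$$

By (G1), $f_N$ is concave, with $0\le\partial_\lambda f_N\le\frac1{2p}$ and $0\le\partial_hf_N\le\frac12$. Also $f_N(0,h)=\mathsf i(h)$. So every subsequence has a further subsequence that converges locally uniformly.

Call $P_X$ *regular* if it is the law of $\varphi(g)$, where $g$ is standard Gaussian and $\varphi$ is smooth, bounded, Lipschitz and nondecreasing. We consider two regimes.

- **(E)** $p\ge3$ and $\alpha_N\to\alpha\in(0,\infty)$.
- **(S)** $p=2$, $r\to\infty$ and $\alpha_N\to\alpha=0$.

**Proposition 1.** *Let $P_X$ be regular, assume (E) or (S), and let $f$ be a subsequential limit of $f_N$. At every point of $(0,\infty)^2$ where $f$ is differentiable,*

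$$\partial_\lambda f=\mathsf H(\lambda,q):=\frac{1-q^p}{2p\,\big(1+\alpha\lambda(1-q^p)\big)},\qquad\text{where }q=1-2\partial_hf.\tag{8}$$

*Proof of Theorem 1.*

*Step 1: regular priors under (E) or (S).* Let $f_{\rm RS}=\min_q\Psi(q;\cdot,\cdot)$. It is a minimum of locally uniformly $C^2$ functions, so it is locally semiconcave. At a point of differentiability, its gradient is that of $\Psi(q;\cdot,\cdot)$ for any minimizer $q$. By (4), this gradient is $(\mathsf H(\lambda,q),\frac{1-q}2)$.

Thus $f$ and $f_{\rm RS}$ are both Lipschitz and locally semiconcave. They agree at $\lambda=0$ and solve (8) wherever they are differentiable. We show that $f\ge f_{\rm RS}$; the same argument gives the reverse inequality.

Let $\tilde f$ be a smooth average of $f_{\rm RS}$ over $(\lambda,h)+[0,\varepsilon]^2$, and put $\tilde q=1-2\partial_h\tilde f$. The function $\mathsf H$ is Lipschitz, and it is concave and nonincreasing in $q$. Jensen's inequality therefore gives $\partial_\lambda\tilde f\le\mathsf H(\lambda,\tilde q)+C\varepsilon$. For $\lambda_1>0$, the function

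$$f-\tilde f+3C\varepsilon\lambda+\frac\varepsilon{\lambda_1-\lambda}+\varepsilon\Big(h+\frac1h\Big)$$

attains its minimum on $[0,\lambda_1)\times(0,\infty)$.

Suppose that this happens at some $\lambda>0$. There the semiconcave function $f$ is touched from below by a smooth function, so it is differentiable. The first-order conditions give $q\le\tilde q+2\varepsilon$ and $\partial_\lambda f\le\mathsf H(\lambda,\tilde q)-2C\varepsilon$. If $C$ exceeds the Lipschitz constant of $\mathsf H$, this contradicts (8).

So the minimum is at $\lambda=0$, where the function is at least $-C\varepsilon$. Letting $\varepsilon\to0$ gives $f\ge f_{\rm RS}$. Hence $f_N\to f_{\rm RS}$.

*Step 2: general priors.* Approximating the quantile function, we can couple $x\sim P_X$ with a regular, centered, unit-variance $\tilde x$ so that $\|x-\tilde x\|_2\le\varepsilon$. Couple all entries independently in this way. The rank-one terms are independent and centered, so $\|T-\tilde T\|_2^2\le Nr\varepsilon^2$. By (7), both $f_N$ and $f_{\rm RS}$ change by at most $C(\lambda+h)\varepsilon$. So $f_N\to f_{\rm RS}$ for every $P_X$ under (E) or (S).

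*Step 3: the remaining ranks.* By passing to subsequences, it suffices to treat $\alpha_N\to0$ and $\alpha_N\to\infty$.

Let $I_r$ denote $I(X;Y)$ at rank $r$. The chain rule gives $I_r-I_{r-1}=I(x_r;Y)$. This is nonincreasing in $r$, because a further component is independent additive noise. Hence $I_r/r$ is nonincreasing.

If $\alpha_N\to0$, then $I_r/(Nr)\le I_1/N\to\mathcal I(0,\Delta)$ by [1]. For the matching lower bound when $p\ge3$, raise the rank to $\lfloor\varepsilon N^{p-1}\rfloor$, apply Step 2, and let $\varepsilon\to0$. When $p=2$, raise it to $\max(r,\lceil\sqrt N\rceil)$ and apply Step 2.

If $\alpha_N\to\infty$, both $I_r/(Nr)$ and $\mathcal I(\alpha_N,\Delta)$ lie between $0$ and $\frac1{2p\alpha_N}\log(1+\lambda\alpha_N)$, which tends to $0$. ∎

*Proof of Theorem 2.* The concave function $\lambda\mapsto\mathcal I(\alpha,1/\lambda)$ is differentiable outside a countable set. At such a point, (5) shows that its derivative equals $\mathsf H(\lambda,q)$ for every minimizer $q$. Since $\mathsf H$ is strictly decreasing in $q$, the minimizer is unique. By concavity $\partial_\lambda f_N(\lambda,0)\to\mathsf H(\lambda,q_*)$, which is the first claim by (G1).

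The right derivative of $f_{\rm RS}(\lambda,\cdot)$ at $0$ is $\frac12\mathsf e(\gamma(q_*))=\frac12(1-q_*)$. The second claim follows from Step 2, concavity and (G1). ∎

The rest of Section 4 proves Proposition 1. We fix the subsequence and the point $(\lambda,h)$, and we let $K$ bound $|\varphi|$. Gradients of concave functions converge near a point where the limit is differentiable. Therefore, at any parameters $(\lambda_N,h_N)\to(\lambda,h)$,

$$\frac{\operatorname{mmse}(X\mid y)}{Nr}\to1-q,\qquad\frac{\operatorname{mmse}(T\mid y)}{Nr}\to2\partial_\lambda f.\tag{9}$$

Note that $q\ge1-\mathsf e(h)>0$. Write $\bar X=\mathbb E[X\mid y]$, with columns $\bar x_k$.

### 4.3 Negligible side information

**Lemma 2.** *Suppose that $I(X;\Gamma\mid y)=o(Nr)$.*

*(a) Then $\|\mathbb E[X\mid y,\Gamma]-\bar X\|_2^2=o(Nr)$.*

*(b) Suppose also that the law of $(X,y,\Gamma)$ is invariant under relabeling the columns, and that $I(x_1;\Gamma_1\mid y,\Gamma)=o(N)$. Let $\Pi$ be an orthogonal projection of rank at most $\sqrt N$ that is a function of $(y,\Gamma,\Gamma_1)$. Then $\|\Pi(x_1-\bar x_1)\|_2^2=o(N)$.*

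*Proof.* For any $U$, $\mathcal F$ and $\Gamma$, let $S=\sqrt\delta\,U+z'$ with fresh Gaussian noise $z'$. The chain rule gives
$$I(U;S\mid\mathcal F)\le I(U;\Gamma\mid\mathcal F)+I(U;S\mid\mathcal F,\Gamma).$$
Applying (G1) to the first and last terms, we get

$$\operatorname{mmse}(U\mid\mathcal F,\Gamma)\ge\operatorname{mmse}(U\mid\mathcal F,S)-\frac2\delta I(U;\Gamma\mid\mathcal F).\tag{10}$$

For (a), take $U=X$, let $\delta\to0$ slowly, and use (9) and Pythagoras' theorem.

For (b), append $\Pi(x_1+z'')$ to $\Gamma_1$, with $z''$ a fresh standard Gaussian vector. This adds $O(\sqrt N\log N)$ to the mutual information. Let $\tilde x$ be the mean of $x_1$ given $(y,\Gamma,\Gamma_1)$. Then $\|\Pi(x_1-\tilde x)\|_2^2\le\sqrt N$.

Now let $\delta\to0$ slowly. We apply (10) with $U=x_1$, then the symmetry, then (a):
$$\|x_1-\tilde x\|_2^2\ge\frac1r\operatorname{mmse}(X\mid y,\Gamma,\sqrt\delta X+z')-o(N)=(1-q)N-o(N).$$
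Hence $\|\tilde x-\bar x_1\|_2^2=o(N)$, and (b) follows. ∎

**Lemma 3 (Stability).** *Let $(X^*,y^*)$ be a copy of $(X,y)$, coupled with it so that $\|X-X^*\|_2^2+\|y-y^*\|_2^2=o(Nr)$. Then $\|\bar X-\bar X^*\|_2^2=o(Nr)$.*

*Proof.* Let $\Gamma=y^*+\sqrt\delta z'$, where $\delta\to0$ so slowly that
$$I(X;\Gamma\mid y)\le\frac{\|y-y^*\|_2^2}{2\delta}=o(Nr).$$
As an observation of $X^*$, the variable $\Gamma$ has parameters $(\lambda,h)/(1+\delta)$. By (9), the estimator $\tilde X=\mathbb E[X^*\mid\Gamma]$ has squared error $(1-q)Nr+o(Nr)$. So it is within $o(\sqrt{Nr})$ of $\bar X^*$ in $L^2$.

As an estimator of $X$, it has the same error up to $o(Nr)$. It is a function of $(y,\Gamma)$, so Lemma 2(a) and Pythagoras' theorem show that it is also within $o(\sqrt{Nr})$ of $\bar X$. ∎

### 4.4 Decoupling by transport

Put $n=p-1$ and $d=\binom Nn$. For $x,x'\in\mathbb R^N$ define

$$a(x)=c_N\Big(\prod_{i\in\mathbf i}x(i)\Big)_{|\mathbf i|=n}\in\mathbb R^d,\qquad R(x,x')=\frac{\langle x,x'\rangle}N .$$

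Let $A(X)$ be the $d\times r$ matrix with columns $a(x_k)$. For vectors with bounded entries,

$$\langle a(x),a(x')\rangle=R(x,x')^n+O(1/N),\qquad|a(x)-a(x')|\le C|x-x'|/\sqrt N.\tag{11}$$

W.o.p., $\|A(X)\|^2\le\Lambda$, where $\Lambda=C\log N$ under (E) and $\Lambda=C$ under (S). Under (E) this follows from the matrix Chernoff bound [25], because the $a(x_k)$ are independent and bounded and $\mathbb E\,A(X)A(X)^\top=\alpha_N\mathrm{Id}$. Under (S) it is the usual norm bound for a matrix with bounded, centered, independent entries.

Write $X=\varphi(g)$ entrywise. Then $(X,y)$ is a function of the standard Gaussian vector $\xi=(g,Z,z)$.

**Lemma 4.** *For any random variable $\Gamma$, there is a copy $\xi^*$ of $\xi$, independent of $\Gamma$, such that*
$$\|X-X^*\|_2^2+\|y-y^*\|_2^2\le C\Lambda\,I(\xi;\Gamma)+N^{-\infty}.$$
*The last term does not depend on $\Gamma$.*

*Proof.* Split $\xi$ into blocks. The blocks $\xi_1,\dots,\xi_N$ are the rows of $g$, and $\xi_{N+1}=(Z,z)$. Given $(\Gamma,\xi_{<i})$, use (G2) to couple $\xi_i$ with a standard Gaussian $\xi_i^*$, with fresh randomness for each $i$. The chain rule gives $\|\xi-\xi^*\|_2^2\le2I(\xi;\Gamma)$.

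Each $\xi_i^*$ is independent of $(\Gamma,\xi_{<i},\xi^*_{<i})$. So $\xi^*$ is standard Gaussian and independent of $\Gamma$. For the same reason, each hybrid $(\xi_{<i},\xi^*_{\ge i})$ is standard Gaussian. Let $X^{(i)}$ be the corresponding hybrid matrix.

Telescope each product in $T-T^*$ over its $p$ indices in increasing order. This gives
$$|T-T^*|^2\le p\sum_{i=1}^N\|A(X^{(i)})\|^2\,|X_{i\cdot}-X^*_{i\cdot}|^2 .$$
W.o.p. all the squared operator norms are at most $\Lambda$. In any case $|T-T^*|$ is polynomially bounded. Since $\varphi$ is Lipschitz, the lemma follows. ∎

These tools suffice for matrices.

*Proof of Proposition 1 under (S).* Let $X'$ be a replica given $y$, and put $Q=X^\top X'/N$. Then $\langle T,T'\rangle=\frac N2|Q|^2+O(r^2)$, so
$$\partial_\lambda f_N=\tfrac14\big(1-\mathbb E|Q|^2/r\big)+o(1).$$
It is therefore enough to prove that $\mathbb E|Q-q\,\mathrm{Id}|^2=o(r)$.

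W.o.p., $\|Q-q\,\mathrm{Id}\|\le C$. Take an $\varepsilon$-net of this ball in operator norm, with $e^{O(r^2)}$ points. Let $\Gamma$ be the point of the net closest to $Q-q\,\mathrm{Id}$. Its entropy is $O(r^2)=o(Nr)$, and
$$\mathbb E|Q-q\,\mathrm{Id}|^2\le\mathbb E\langle\Gamma,Q-q\,\mathrm{Id}\rangle+C\varepsilon r+o(1).$$

We make three replacements in $\mathbb E\langle\Gamma,X^\top X'\rangle$.

1. Replace $X$ by $\bar X$, using Lemma 2(a) with side information $(X',\Gamma)$.
2. Replace $X'$ by $\bar X$, using Lemma 2(a) for $X'$ with side information $\Gamma$.
3. Replace $\bar X$ by a copy $\bar X^*$ independent of $\Gamma$, using Lemmas 4 and 3.

Each replacement costs $o(Nr)$, because $\|\Gamma\|\le C$.

The matrix $\mathbb E\,\bar X^\top\bar X/N$ lies between $0$ and $\mathrm{Id}$, is permutation invariant, and has diagonal entries $q+o(1)$. Its off-diagonal entries are thus $O(1/r)$, and its Euclidean distance to $q\,\mathrm{Id}$ is $o(\sqrt r)$. Hence $\mathbb E\langle\Gamma,Q-q\,\mathrm{Id}\rangle=o(r)$. Let $\varepsilon\to0$. ∎

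From now on we assume (E). Thus $n\ge2$ and $r/d\to\alpha$.

### 4.5 A Lipschitz substitute for the posterior mean

Lemma 3 gives stability only at the scale $\sqrt{Nr}$. We need it at the scale of a single column.

**Lemma 5.** *There is a $C\sqrt{\log N}$-Lipschitz function $M=M(X,y)\in\mathbb R^{N\times r}$ with $\|M-\bar X\|_2^2=o(Nr)$. It is equivariant under permutations of rows and of columns. Its entries are bounded by $2K$, and each of its columns $m_k$ sums to zero.*

*Proof.* Let $P$ be the law of $\omega=(X,y)$, and put $\rho=\sqrt{Nr}$. Let $\mathcal U$ be the closed symmetric set of pairs $(\omega,\omega')$ with
$$|\omega-\omega'|\le\rho/\sqrt{\log N}\qquad\text{and}\qquad|\bar X(\omega)-\bar X(\omega')|\ge\varepsilon\rho .$$
Take any coupling of $P$ with itself. Restrict it to $\mathcal U$, symmetrize, and put the remaining mass on the diagonal. Lemma 3 applies to the resulting coupling. So the largest mass that a coupling can give to $\mathcal U$ tends to $0$. This remains true if $\varepsilon\to0$ slowly enough.

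By Strassen's theorem [26, Theorem 1.27], this largest mass equals $\inf_D\{1-P(D)+P(D^{\mathcal U})\}$. Here $D$ ranges over closed sets, and $D^{\mathcal U}$ is the set of points that form a pair in $\mathcal U$ with some point of $D$. We obtain a set $\Omega=D\setminus D^{\mathcal U}$ of probability $1-o(1)$ that contains no pair of $\mathcal U$.

Put $\Lambda_0=2K\sqrt{\log N}$. On $\Omega$ we have
$$|\bar X(\omega)-\bar X(\omega')|\le\max(\varepsilon\rho,\Lambda_0|\omega-\omega'|).$$
So $\bar X$ is $\Lambda_0$-Lipschitz on a maximal $\varepsilon\rho/\Lambda_0$-separated subset of $\Omega$. Extend it from this subset by Kirszbraun's theorem. The extension is within $2\varepsilon\rho$ of $\bar X$ on $\Omega$.

Finally, clip the entries to $[-K,K]$, average over permutations to make the map equivariant, and subtract the column means. None of these steps increases the Lipschitz constant. After clipping, the $L^2$ error is $o(\rho)$. Averaging does not increase it, and the last step adds at most $\sqrt r$. ∎

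The coupling of Lemma 4 now satisfies

$$\|X-X^*\|_2^2+\|M-M^*\|_2^2\le C\log^2N\;I(\xi;\Gamma)+N^{-\infty}.\tag{12}$$

This implies concentration of measure. Let $F$ be a $1$-Lipschitz function of $(X,M)$. Let $\Gamma$ be the indicator of $\{F-\mathbb EF>\log^2N\}$, an event of probability $\beta$. Its entropy is at most $\beta\log(e/\beta)$, so
$$\beta\log^2N\le\mathbb E[\Gamma(F-F^*)]\le\sqrt\beta\,\big(C\beta\log(e/\beta)\log^2N+N^{-\infty}\big)^{1/2}.$$
This forces $\beta=N^{-\infty}$. Thus $|F-\mathbb EF|\le\log^2N$ w.o.p.

Apply this first to $r^{-1/2}\sum_kM_{1k}$, which has mean zero. By exchangeability we get $|\mathbb ER(m_1,m_2)|\le C\log^4N/r$. Next apply it to the overlaps, which are $CN^{-1/2}$-Lipschitz. W.o.p., for all $k\ne l$,

$$\begin{gathered}R(x_k,x_k)=1+o(1),\qquad R(x_k,m_k)=q+o(1),\qquad R(m_k,m_k)=q+o(1),\\|R(x_k,x_l)|+|R(m_k,m_l)|\le N^{-1/3}.\end{gathered}\tag{13}$$

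Let $\ell=\lceil N^{1/4}\rceil$. A set used as a subscript of a matrix selects columns. The next lemma is where $p\ge3$ is essential.

**Lemma 6.** *Let $I(\xi;\Gamma)\le CN\log N$, and let $\xi^*$ be given by Lemma 4. There is a random set $L\subset[r]$ of size $\ell$, containing $1$, such that for large $N$*
$$\mathbb E\|A(X)_{L^c}-A(X^*)_{L^c}\|^2+\mathbb E\|A(M)_{L^c}-A(M^*)_{L^c}\|^2\le N^{-1/5}.$$

*Proof.* Put $\epsilon_k=(|x_k-x_k^*|^2+|m_k-m_k^*|^2)/N$ and $\epsilon=\sum_k\epsilon_k$. By (12), $\mathbb E\epsilon\le C\log^3N$. Let $L$ consist of $1$ and the $\ell-1$ other indices with the largest $\epsilon_k$. Then $\epsilon_k\le\epsilon/(\ell-1)$ for $k\notin L$.

Up to the factor $\sqrt{n!}$, the vector $a(m_k)-a(m_k^*)$ is a coordinate projection of
$$N^{-n/2}\sum_{j=1}^n m_k^{\otimes(j-1)}\otimes(m_k-m_k^*)\otimes(m_k^*)^{\otimes(n-j)} .$$
Fix $j$, and consider the Gram matrix of the $j$-th terms over $k\notin L$. Its diagonal entries are at most $C\epsilon_k$. Since $n\ge2$, each off-diagonal entry contains a factor $R(m_k,m_l)$ or $R(m_k^*,m_l^*)$. By (13), w.o.p. it is at most $CN^{-1/3}\sqrt{\epsilon_k\epsilon_l}$ in absolute value.

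The Gram matrix therefore has norm at most $C(\ell^{-1}+N^{-1/3})\epsilon$ w.o.p. The same argument applies to $X$. ∎

We will take $\Gamma$ to contain vectors of $\mathbb R^N$ with bounded entries, rounded to multiples of $N^{-10p}$. Their entropy is $O(N\log N)$. The rounding errors are negligible in every estimate below, and we omit them from the notation.

### 4.6 Adding a row

Let $w\in\mathbb R^r$ be a new row of $X$, with i.i.d. entries of law $P_X$. We keep $c_N$ unchanged. The new observations are

$$Y_0=A(X)w+\sqrt s\,Z_0,\qquad S_0=\sqrt{h_0}\,w+z_0,$$

where we let $s$ and $h_0$ vary. Put
$$b_k=a(x_k)-a(m_k),\qquad v=\alpha(1-q^n).$$
By (11) and (13), $|b_k|^2\to1-q^n$ in probability. We shall show that $\sum_kw_kb_k$ acts as Gaussian noise of variance $v$.

The law $P_X$ has a Stein kernel $\tau$, meaning that $\mathbb E[w_1F(w_1)]=\mathbb E[\tau(w_1)F'(w_1)]$ for smooth $F$. Indeed, if $w_1=\varphi(g_1)$, the Gaussian covariance identity gives
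$$\tau(w_1)=\mathbb E\big[\varphi'(g_1)\,\varphi'(ug_1+\sqrt{1-u^2}\,g_2)\,\big|\,w_1\big],$$
with $u$ uniform on $[0,1]$ and $g_2$ an independent Gaussian. So $0\le\tau\le C$ and $\mathbb E\tau(w_1)=1$. Write $\tau_k=\tau(w_k)$, and set

$$V_{t,s}=\sqrt t\sum_kw_kb_k+\sqrt s\,Z_0,\qquad\mathcal G=(y,w,V_{t,s}).$$

By (G1), $I(X;w,V_{t,s}\mid y)=O(r)$, so Lemma 2 applies to this side information.

**Lemma 7.** *Uniformly for $t\in[0,1]$ and $s$ in compact subsets of $(0,\infty)$, the following hold.*

*(a) The matrix $\mathcal C=\sum_k\tau_k\,\mathbb E[b_kb_k^\top\mid\mathcal G]$ satisfies $\mathbb E|\mathcal C-v\,\mathrm{Id}|^2=o(d)$.*

*(b) $\big\|\mathbb E[\langle b_1,Z_0\rangle\mid\mathcal G]\big\|_2\to0$.*

*Proof of (a).* Let $X'$ be a replica given $\mathcal G$. Define $m_k'$ and $b_k'$ from $(X',y)$, a pair that is independent of $w$. We have $\mathbb E\operatorname{tr}\mathcal C=vd+o(d)$ and $\mathbb E|\mathcal C|^2=r\,\mathbb E\sum_l\tau_1\tau_l\langle b_1',b_l\rangle^2$. So it suffices to prove

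$$\mathbb E\sum_l\tau_1\tau_l\langle b_1',b_l\rangle^2\le\alpha(1-q^n)^2+o(1).\tag{14}$$

Apply Lemma 6 with $\Gamma=(w,x_1',m_1')$, the last two vectors being rounded. This is allowed because $w$ is independent of $\xi$.

*Terms with $l\in L$.* Let $\Pi$ project on the span of the $x_l$ and $m_l$ for $l\in L$. By (11),
$$|\langle b_1',b_l\rangle|\le C|R(x_1'-m_1',x_l)|+C|R(x_1'-m_1',m_l)|+C/N .$$
By (13), the matrices $(R(x_l,x_{l'}))_{l,l'\in L}$ and $(R(m_l,m_{l'}))_{l,l'\in L}$ have bounded norm w.o.p. These terms thus contribute at most $C\|\Pi(x_1'-m_1')\|_2^2/N+o(1)$.

Now $I(x_1';X,L\mid\mathcal G)\le\ell\log r=o(N)$. Apply Lemma 2(b) to $X'$, with $\Gamma_1=(X,L)$. Since $\|m_1'-\bar x_1\|_2^2=o(N)$, the contribution is $o(1)$.

*Terms with $l\notin L$.* Lemma 6 and Minkowski's inequality let us replace $b_l$ by $b_l^*$. We then sum over all $l$, which only increases the result. Since $w$, $b_1'$ and $\xi^*$ are independent, the new sum has expectation $(r+O(1))\,|\mathbb E\,b_1b_1^\top|^2$.

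By exchangeability of the rows, the diagonal entries of $\mathbb E\,b_1b_1^\top$ all equal $\mathbb E|b_1|^2/d$. They contribute $((1-q^n)^2+o(1))/d$ to its squared norm.

Consider next an entry $(\mathbf i,\mathbf j)$ with $|\mathbf i\setminus\mathbf j|=j\ge1$. It is a signed sum of four terms
$$c_N^2\,\mathbb E\prod_{i\in\mathbf i}x(i)\prod_{i\in\mathbf j}\tilde x(i),\qquad x,\tilde x\in\{x_1,m_1\}.$$
Average each term over the placements of the $n+j$ distinct indices. By inclusion–exclusion, the sum over placements is a combination of products of unrestricted sums, one for each block of a partition of the indices.

A block made of a single unshared index gives $\sum_ix_1(i)$ or $\sum_im_1(i)=0$, whose moments are those of a quantity $O(\sqrt N)$. Any other block gives $O(N)$. There are $2j$ unshared and $n-j$ shared indices, so each product has expectation $O(N^n)$. The entry is therefore $O(d^{-1}N^{-j})$. There are $O(dN^j)$ such entries, and together they contribute $O(1/(Nd))$. This proves (14).

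*Proof of (b).* Put $\theta_k=\sqrt{t/s}\,w_k$. Write $Z_0=Z_1+Z_2$, with $Z_1,Z_2$ independent of covariance $\frac12\mathrm{Id}$, and set
$$V_1=\sum_{k\ge2}\theta_kb_k+Z_1,\qquad V_2=\theta_1b_1+Z_2,\qquad\mathcal G_1=(y,w,V_1).$$
Since $Z_2-Z_1$ is centered and independent of $(X,y,w,Z_0)$, we have $\mathbb E[\langle b_1,Z_0\rangle\mid\mathcal G]=2\mathbb E[\langle b_1,Z_2\rangle\mid\mathcal G]$. By Jensen's inequality, it suffices to show that $D=\mathbb E[\langle b_1,Z_2\rangle\mid\mathcal G_1,V_2]$ tends to $0$ in $L^2$.

Let $X'$ now be a replica given $\mathcal G_1$. We claim that $\rho=\langle b_1,b_1'\rangle\to0$ in probability. We may realize $V_1$ as the difference of $\sum_k\theta_kb_k+Z_3$ and $\theta_1b_1+Z_4$, with independent noises of covariance $\frac14\mathrm{Id}$. The first of these is symmetric in the columns and carries information $O(r)$. The second carries information $O(1)$, and $X'$ carries no further information.

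Lemma 2(b), with $\Pi$ the projection on $x_1'$, then gives $R(x_1-\bar x_1,x_1')\to0$. Both $m_1$ and $m_1'$ are within $o(\sqrt N)$ of $\bar x_1$. By (13), all four overlaps between $\{x_1,m_1\}$ and $\{x_1',m_1'\}$ tend to $q$. The claim follows from (11).

Let $\nu$ be the law of $b_1$ given $\mathcal G_1$. Given $\mathcal G_1$, the density of $V_2$ with respect to the law of $Z_2$ is
$$\mathcal L_\theta(u)=\int e^{2\theta\langle b,u\rangle-\theta^2|b|^2}\,\nu(db),\qquad\text{at }\theta=\theta_1 .$$
Moreover $2D=(\partial_\theta\mathcal L_\theta/\mathcal L_\theta)(V_2)$. Cauchy–Schwarz and a Gaussian integral give
$$(2\,\mathbb E|D|)^2\le\mathbb E\big[\partial_\theta\mathcal L_{\theta_1}(Z_2)^2\big]=\mathbb E\big[(2\rho+4\theta_1^2\rho^2)e^{2\theta_1^2\rho}\big]\to0 .$$
Since $D$ is bounded in $L^4$, this proves (b). ∎

For a deterministic matrix $B$ with $d$ rows, define

$$\Phi(B;s,h_0)=\mathsf h(Bw+\sqrt s\,G\mid S_0).$$

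Here $G$ is standard Gaussian, and $w$ has one entry for each column of $B$. By (7), $\Phi$ is $C\sqrt d$-Lipschitz in $B$ on the set $|B|\le C\sqrt d$.

**Lemma 8.** *Let $\mathcal K$ be a deterministic set of $r-o(r)$ columns. Locally uniformly in $s,h_0>0$,*
$$\mathsf h(Y_0\mid y,S_0)=\mathbb E\,\Phi(A(M)_{\mathcal K};s+v,h_0)+o(d).$$

*Proof.* Let $H(t,s)=\mathsf h(V_{t,s}\mid y,w)$, and let $\Sigma$ be the covariance of $Z_0$ given $\mathcal G$. Integrate by parts in each $w_k$ with the Stein kernel, and use the second formula of (6). With Lemma 7(b), this gives
$$\partial_tH=\frac1{2s}\mathbb E\operatorname{tr}\big[(\mathrm{Id}-\Sigma)\mathcal C\big]+o(d).$$
The third formula of (6) and Lemma 7(a) now yield
$$|\partial_tH-v\,\partial_sH|\le o(\sqrt d)\,\|\mathrm{Id}-\Sigma\|_2+o(d).$$
By the remark after Lemma 1, the right side has integral $o(d)$ over $t\in[0,1]$ and any compact interval of values of $s$.

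Integrating along the lines $t\mapsto(t,s+v(1-t))$, we find that $H(1,s)-H(0,s+v)$ is $o(d)$ in $L^1_{\rm loc}(ds)$. Both terms are locally $Cd$-Lipschitz in $s$. So, locally uniformly,
$$H(1,s)=\frac d2\log\big(2\pi e(s+v)\big)+o(d).$$

Also $\mathbb E|V_{1,s}|^2=(s+v)d+o(d)$. Hence the expected relative entropy of the law of $V_{1,s}$ given $(y,w)$, with respect to $\mathcal N(0,(s+v)\mathrm{Id})$, is $o(d)$. By (G2), there is a standard Gaussian $G$, independent of $(y,w,S_0)$, with $\|V_{1,s}-\sqrt{s+v}\,G\|_2^2=o(d)$.

Use this with $s/2$ in place of $s$. Since $\|A(M)-A(\bar X)\|_2^2=o(d)$, the vector $A(X)w+\sqrt{s/2}\,Z_0$ is within $o(\sqrt d)$ in $L^2$ of $A(\bar X)w+\sqrt{s/2+v}\,G$. Add the other half of the noise and apply (7). We obtain
$$\mathsf h(Y_0\mid y,S_0)=\mathbb E\,\Phi(A(\bar X);s+v,h_0)+o(d).$$
The Lipschitz bound on $\Phi$ lets us replace $A(\bar X)$ by $A(M)_{\mathcal K}$. ∎

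We now transfer derivatives through Lemma 8. The model with $N+1$ exchangeable rows has mutual information $Nrf_N+O(r)$, so (9) holds for it as well. When $(s,h_0)\to(1/\lambda,h)$, the information in $(y,Y_0,S_0)$ lies between that of two such models whose parameters tend to $(\lambda,h)$. Given these data, the MMSE per entry therefore tends to $1-q$ for $w$, and to $2p\alpha\,\partial_\lambda f$ for $A(X)w$.

By (G1) and (6), these two errors determine the partial derivatives of $\mathsf h(Y_0\mid y,S_0)+r\,\mathsf i(h_0)$. This function is concave in each of $s$ and $h_0$, and so is $\mathbb E\Phi+|\mathcal K|\,\mathsf i(h_0)$. By Lemma 8, their derivatives have the same limits.

Set
$$\sigma^2=\lambda^{-1}+v,\qquad J=\lambda-2p\alpha\lambda^2\,\partial_\lambda f .$$
We have proved the following about the *linear model* in which one observes $B=A(M)_{\mathcal K}$, $Bw+\sqrt s\,G$ and $S_0$. Along any sequence $(s,h_0)\to(\sigma^2,h)$,

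$$\frac1d\,\mathbb E|\hat G|^2\to\sigma^2J,\qquad\frac1r\,\mathbb E|w-\hat w|^2\to1-q,\tag{15}$$

where hats denote posterior means in the linear model.

### 4.7 Cavity computation in the linear model

Take $\mathcal K=\{\ell+1,\dots,r\}$ and $B=A(M)_{\mathcal K}$. Fix $t\ge0$ and $h_1>0$, and put $\eta=N^{-1/20}$.

For a deterministic vector $u$ and matrix $B'$, let $\mathcal E(u,B';s,h_0)$ be the MMSE of $w_1$ given
$$w_1u+B'w_{\mathcal K}+\sqrt s\,G,\qquad\sqrt{h_0}\,w_{\mathcal K}+z_0,\qquad\sqrt{h_1}\,w_1+z_1 .$$
It has two properties.

- **Continuity.** $\mathcal E$ is $C$-Lipschitz in $(u,B')$ for the Euclidean norm. Indeed, changing $(u,B')$ to $(\tilde u,\tilde B)$ changes the joint law of signal and data by a relative entropy of $(|u-\tilde u|^2+|B'-\tilde B|^2)/(2s)$. Apply Pinsker's inequality and use that $w_1$ is bounded.

- **Comparison.** If $\|B'-\tilde B\|\le\eta$, then
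$$\mathcal E(u,B';s,h_0+\eta)\le\mathcal E(u,\tilde B;s+\eta,h_0).\tag{16}$$
To see this, split the side information on the left into two independent parts, of strengths $h_0$ and $\eta$. The second part gives $w_{\mathcal K}+z'/\sqrt\eta$. Add $(\tilde B-B')(w_{\mathcal K}+z'/\sqrt\eta)$ to the observation. This turns the design into $\tilde B$ and adds Gaussian noise of covariance at most $\eta\,\mathrm{Id}$. Further independent noise produces the data on the right.

We first treat a column that is independent of the design.

**Lemma 9.** *Let $m$ be a copy of $m_1$ independent of $B$. There are $s_\pm$ with $\pm(s_\pm-\sigma^2)\in[\eta,2\eta]$ such that*
$$\mathbb E\,\mathcal E(t\,a(m),B;s_\pm,h\mp\eta)\to\mathsf e(h_1+t^2q^nJ).$$

*Proof.* Let $\pi$ be the posterior in the linear model with design $B$, and let $\Sigma$ be the posterior covariance of $G$. By the remark after Lemma 1, we can choose $s=s_\pm$ so that $\mathbb E|\Sigma|^2\le Cd/\eta=o(d^2)$.

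*Step 1: concentration of the overlap.* For $w'\sim\pi$, put $\delta=B(w'-w)$, $\beta=s^{-1/2}$ and $G'=G-\beta\delta$. Then $G'$ is a replica of $G$. We show that $\langle G,G'\rangle/d\to\sigma^2J$ in probability.

First, $\mathbb E\langle G,G'-\hat G\rangle^2=\mathbb E\,G^\top\Sigma G=o(d^2)$. It remains to show that $\langle G,\hat G\rangle$ concentrates. Let
$$F(\beta)=\log\int e^{\beta\langle G,\delta\rangle-\beta^2|\delta|^2/2}\,P(dw'\mid S_0).$$
Then $\beta F'=\langle G,\hat G\rangle-\pi(|G'|^2)$ and $F''\ge-\pi(|\delta|^2)$. Moreover $\mathbb E\,\pi(|\delta|^2)=O(d)$.

The gradients of $F$ in $G$, $w$ and $z_0$ are
$$G-\hat G,\qquad-\beta B^\top\hat G+h_0(\hat w-\mathbb E[w\mid S_0]),\qquad\sqrt{h_0}\,(\hat w-\mathbb E[w\mid S_0]).$$
Each has mean square $O(d)$. The Gaussian Poincaré inequality gives $\operatorname{Var}(F\mid B)=O(d)$. Also $\mathbb E[F\mid B]$ equals $-\Phi(B;s,h_0)$ up to a constant, and this concentrates because it is Lipschitz in $M$. Thus $\mathbb E|F-\mathbb EF|=o(d)$. For $\varepsilon>0$,
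$$F'(\beta)\le\frac{F(\beta+\varepsilon)-F(\beta)}\varepsilon+\int_\beta^{\beta+\varepsilon}\pi(|\delta|^2)\,d\beta' .$$
By (15), $\mathbb EF'/d$ has the same limit along every sequence of values of $\beta$ tending to $1/\sigma$. Letting $N\to\infty$ and then $\varepsilon\to0$, we get $\mathbb E(F'-\mathbb EF')_+=o(d)$. Hence $\mathbb E|F'-\mathbb EF'|=o(d)$. Since $G'$ is standard Gaussian, $|G'|^2/d\to1$, and the claim follows from (15).

*Step 2: a central limit theorem.* The entries of $m$ are exchangeable. Draw $N$ independent samples from their empirical law, and arrange them in the same order as $m$, breaking ties at random. The resulting vector $\tilde m$ satisfies $\|m-\tilde m\|_2^2=o(N)$. Given the empirical law, its entries are i.i.d., bounded and centered, with variance $q+o(1)$. By continuity of $\mathcal E$, we may replace $t\,a(m)$ by $u=t\,a(\tilde m)$.

We use the following central limit theorem [27]. Consider multilinear forms of fixed degree in independent, centered, uniformly bounded variables of unit variance. Suppose that their variances converge, and that every nontrivial matrix flattening of their symmetric coefficient tensors tends to $0$ in operator norm. Then the forms are asymptotically Gaussian.

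Let $G^1,G^2,\dots$ be replicas of $G$. Each is a standard Gaussian tensor, so the flattenings of $c_NG^j$ have norm $O(N^{-1/2})$ in probability. By the triangle inequality, the same holds for any fixed linear combination.

Put $\kappa=t^2q^n$. Conditionally on the $G^j$, we apply the theorem and Step 1. The variables $\langle G^j,u\rangle$ converge jointly to centered Gaussians with variance $\kappa$ and pairwise covariance $\kappa\sigma^2J$. Equivalently, the law of $\langle G',u\rangle$ under $\pi$ converges in distribution to the random measure
$$\mathcal N\big(\sqrt{\kappa\sigma^2J}\,\zeta,\ \kappa(1-\sigma^2J)\big),\qquad\zeta\sim\mathcal N(0,1).$$

*Step 3: the posterior of $w_1$.* Let $\varrho$ be the density of $W=Bw_{\mathcal K}+\sqrt s\,G$ given $(B,S_0)$. The likelihood of a candidate value $w_1-\theta$ is proportional to
$$\frac{\varrho(W+\theta u)}{\varrho(W)}=e^{-\theta^2|u|^2/(2s)}\,\pi\big(e^{-\theta\langle G',u\rangle/\sqrt s}\big).$$
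Given $u$, the variable $\langle G',u\rangle$ is exactly Gaussian, so all its exponential moments are bounded. By Step 2, the likelihood converges in law, locally uniformly in $\theta$, to $\exp(-\theta\sqrt{\kappa J}\,\zeta-\theta^2\kappa J/2)$. This is the likelihood of a scalar Gaussian channel with signal-to-noise ratio $\kappa J$. The lemma follows because $w_1$ is bounded. ∎

The true column gives the same limit.

**Lemma 10.** $\mathbb E\,\mathcal E(t\,a(m_1),B;\sigma^2,h)\to\mathsf e(h_1+t^2q^nJ)$.

*Proof.* Apply Lemma 6 with $\Gamma$ equal to the rounded vector $m_1$, and put $u=t\,a(m_1)$. With probability $1-o(1)$ we have $\|A(M)_{L^c}-A(M^*)_{L^c}\|\le\eta$. On this event, (16) and monotonicity in $s$ give

$$\begin{aligned}\mathcal E(u,A(M^*)_{L^c};s_-,h+\eta)&\le\mathcal E(u,A(M)_{L^c};\sigma^2,h)\\&\le\mathcal E(u,A(M^*)_{L^c};s_+,h-\eta).\end{aligned}\tag{17}$$

It remains to remove the dependence on $L$, whose entropy is at most $\ell\log r$. By (12) with $\Gamma=L$, there is a copy $M^\circ$ of $M$, independent of $L$, with $\|M-M^\circ\|_2^2=o(N)$. By (11), $\|A(M)-A(M^\circ)\|_2=o(1)$. The columns are exchangeable and $1\in L$, so $(m_1^\circ,A(M^\circ)_{L^c})$ has the law of $(m_1,B)$. By continuity of $\mathcal E$, the middle term of (17) has expectation $\mathbb E\,\mathcal E(u,B;\sigma^2,h)+o(1)$.

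For the outer terms, apply (12) to $\xi^*$ with $\Gamma=(m_1,L)$, where $m_1$ is rounded. The rounded $m_1$ is independent of $\xi^*$, so the mutual information is again at most $\ell\log r$. We can thus replace $M^*$ by a copy independent of both $m_1$ and $L$, at cost $o(1)$. Lemma 9 then gives the limit of both outer terms. ∎

*Proof of Proposition 1 under (E).* Consider the linear model with columns $\mathcal K\cup\{1\}$, at parameters $(\sigma^2,h)$. It satisfies (15), and its columns are exchangeable. Lemma 10 with $t=1$ and $h_1=h$ gives

$$1-q=\mathsf e(h+q^nJ).\tag{18}$$

Now multiply the first column by $t$, and put
$$\iota_N(t)=\mathbb E\,\Phi([t\,a(m_1),B];\sigma^2,h)-\mathbb E\,\Phi(B;\sigma^2,h).$$
This is the mutual information between $w_1$ and the linear observation, given the design and the side information. By (G1), for any $h'>h$,
$$\iota_N(t)=\frac12\int_h^{h'}\big(\mathsf e(h_1)-\mathbb E\,\mathcal E(t\,a(m_1),B;\sigma^2,h)\big)\,dh_1+O(1/h').$$
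The remainder is the same mutual information at side information $h'$, which is at most $C\,\mathsf e(h')\le C/h'$. Lemma 10 therefore gives
$$\iota_N(t)\to\mathsf i(h+t^2q^nJ)-\mathsf i(h).$$

By (6), $\iota_N''\le C$, so the derivatives converge too. With (18), we obtain $\iota_N'(1)\to q^nJ(1-q)$.

On the other hand, sum the first formula of (6) over the exchangeable columns, and then use the third. This gives $(|\mathcal K|+1)\,\iota_N'(1)=d-\mathbb E|\hat G|^2$. Dividing by $d$ and using (15), we find
$$\alpha q^n(1-q)J=1-\sigma^2J .$$
Since $\sigma^2=\lambda^{-1}+\alpha(1-q^n)$, this says that
$$\frac1J=\frac1\lambda+\alpha(1-q^p).$$
Substituting $J=\lambda-2p\alpha\lambda^2\partial_\lambda f$ gives (8). ∎

## 5. Examples of phase transitions

Let $p\ge3$ and $\alpha_N\to\alpha\in(0,\infty)$. By (5), the value $q=0$ fails to be a minimizer exactly when $\Delta<\Delta_{\rm IT}(\alpha)$, where

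$$\Delta_{\rm IT}(\alpha)=\max\Big\{0,\ \sup_{0<q\le1}\frac{\alpha\,q^p}{1-e^{-2p\alpha\,\mathsf j(q)}}-\alpha\Big\}.\tag{19}$$

Above this threshold, $q_*=0$. By Theorem 2, no estimator of $T$ then does asymptotically better than shrinking each entry of $Y$ by the factor $\alpha/(\Delta+\alpha)$. Below the threshold, the MMSE is strictly smaller.

If $P_X$ is supported in $[-K,K]$, then $1-\mathsf e(\gamma)\le K^4\gamma$. So a nonzero solution of (4) at $h=0$ satisfies $q^{p-2}\ge\Delta/K^4$, and the transition is of first order.

At positive load the prior need not be centered. Shifting all entries of $X$ by a constant changes $T$ by a vector in a fixed subspace of dimension $O(N^{p-1})$. The component of $Y$ in this subspace carries information $O(N^{p-1}\log N)=o(Nr)$. So the limit (3) holds for any prior of variance $1$, whatever its mean.

### 5.1 Gaussian prior

Here $\mathsf j(q)=-\frac12(q+\log(1-q))$. By (19), $\Delta_{\rm IT}(\alpha)>0$ if and only if
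$$\big((1-q)e^q\big)^{p\alpha}>1-q^p\quad\text{for some }q\in(0,1).$$
If $p\alpha<1$, this holds for $q$ close to $1$. If $p\alpha\ge1$, the left side is at most $(1-q)(1+q+q^2)=1-q^3\le1-q^p$.

An informative phase therefore exists exactly when $\alpha<1/p$. The critical rank is $r\sim N^{p-1}/p!$, where there are as many unknowns as observations.

### 5.2 Rademacher prior

Here $\mathsf j(1)=\log2$, so $\Delta_{\rm IT}(\alpha)\ge\alpha/(4^{p\alpha}-1)$. An informative phase exists at every load, even when the unknowns outnumber the observations.

### 5.3 Matrices of extensive rank

Let $p=2$ and $\alpha_N\to\alpha\in(0,\infty)$. Let $P_X$ be supported in $[-K,K]$, and take $\Delta>K^4$. Then $q=0$ is the only solution of (4) at $h=0$, so $\mathcal I(\alpha,\Delta)=\frac1{4\alpha}\log(1+\alpha/\Delta)$. We claim that

$$\limsup_{N\to\infty}\frac1{Nr}I(X;Y)<\mathcal I(\alpha,\Delta).$$

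We have the identity
$$I(X;Y)=\frac12\binom N2\log\Big(1+\frac{\alpha_N}\Delta\Big)-\mathrm{KL}\big(Y\,\big\|\,\mathcal N(0,(\Delta+\alpha_N)\mathrm{Id})\big).$$
If the claim failed, this relative entropy would be $o(N^2)$ along a subsequence. By (G2), there would be a centered Gaussian $\tilde Y$ with i.i.d. entries and $\|Y-\tilde Y\|_2=o(N)$.

View $Y$ and $\tilde Y$ as symmetric matrices with zero diagonal. Their operator norms are $O(\sqrt N)$ in $L^4$, so $\mathbb E\operatorname{tr}Y^3-\mathbb E\operatorname{tr}\tilde Y^3=o(N^{5/2})$. But $\mathbb E\operatorname{tr}\tilde Y^3=0$, while
$$\mathbb E\operatorname{tr}Y^3=N(N-1)(N-2)\,rc_N^3\sim\alpha N^{5/2}.$$
This is a contradiction. The restriction $r=o(N)$ in Theorem 1(ii) therefore cannot be removed. The limit for matrices of extensive rank with a general prior is left open.
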